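\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\hN}{{\hat N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Limiting state of a pumped photon cavity]
{The limiting state of a pumped photon cavity as a randomly displaced Gibbs state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Open quantum systems, repeated interactions, photon cavity,
displaced Gibbs states.}

\begin{abstract}
We give a short proof of the theorem of Nachtergaele, Vershynina and Zagrebnov
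on the limiting state of a leaky cavity traversed by randomly excited atoms.
The proof rests on a single commutation relation for the Gibbs state. This
relation shows that the dynamics moves displaced Gibbs states along the orbits
of a classical damped oscillator, and also that these states span a dense
subspace of the trace class. Trace-norm convergence follows for every initial
state, and the infinite product in the limiting functional is the characteristic
function of a sum of independent random variables. We also find the asymptotics
between the arrivals of atoms, and recover the mean photon numbers of the open
and the ideal cavity.
\end{abstract}

\maketitle
\tableofcontents

\section{Model and Results}

\subsection{The Model}

The system, introduced in \cite{NVZ}, is a one-mode cavity visited by a sequence
of two-level atoms. Each atom stays for a time $\tau>0$ and is then replaced by
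the next one. The cavity space $\cH$ has the number basis
$\{|m\rangle\}_{m\geq0}$ and carries boson operators with $[b,b^*]=1$. We write
$\hN=b^*b$, and $\mathfrak{C}_1(\cH)$ for the trace class, with norm
$\|\cdot\|_1$.

Let $P_1$ and $P_0$ be the projections of $\bC^2$ onto the excited and the ground
state of an atom. Every atom arrives in the state
$\rho_{\mathcal A}=pP_1+(1-p)P_0$, where $0\leq p\leq1$. The Hamiltonian of the
cavity and the atom inside it is
\[
H=\epsilon\,b^*b\otimes1+1\otimes EP_1+\lambda\,(b^*+b)\otimes P_1,
\qquad \epsilon,E>0,\quad\lambda\in\mathbb R .
\]
Photons are lost to the environment at the rate $\sigma_-\geq0$ and gained from
it at the rate $\sigma_+\geq0$. Thus the generator is $L=-i[H,\,\cdot\,]+\cD$,
with
\begin{equation}\label{D}
\cD(\rho)=\sigma_-\bigl(b\rho b^*-\tfrac12\{b^*b,\rho\}\bigr)
+\sigma_+\bigl(b^*\rho b-\tfrac12\{bb^*,\rho\}\bigr).
\end{equation}
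As usual, $e^{sL}$ denotes a strongly continuous contraction semigroup on
$\mathfrak{C}_1(\cH\otimes\bC^2)$ whose generator is given by this expression on
finite matrices, see Appendix~A.1. The cavity state at time $t$ is
$\Lambda_t(\rho)$, where $\rho$ is the initial state and
\begin{equation}\label{Lambda}
\cL_s(\rho):=\Tr_{\bC^2}e^{sL}(\rho\otimes\rho_{\mathcal A}),\qquad
\Lambda_{n\tau+\nu}:=\cL_\nu\,\cL_\tau^{\,n}\quad(n\geq0,\ 0\leq\nu<\tau).
\end{equation}
Each $\Lambda_t$ is a linear contraction of $\mathfrak{C}_1(\cH)$.

\begin{remark}
Formula (\ref{D}) is the dissipator of \cite[Appendix A.1]{NVZ}, and its adjoint
is the one used in the proofs of that paper. In some displays of the arXiv text,
$b^*b$ and $bb^*$ are interchanged. This is a misprint, since it would add the
term $-(\sigma_--\sigma_+)\rho$ and violate conservation of the trace.
\end{remark}

\subsection{Limiting State of the Open Cavity}

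Let $\sigma_->\sigma_+\geq0$, and put
\begin{gather*}
\gamma=\sigma_--\sigma_+,\qquad \mu=i\epsilon+\frac\gamma2,\qquad
a(s)=\frac\lambda\mu\,(1-e^{-\mu s}),\\
q=\frac{\sigma_+}{\sigma_-},\qquad \bar n=\frac q{1-q}=\frac{\sigma_+}\gamma .
\end{gather*}
The Gibbs state (the vacuum, if $q=0$) and its \emph{displacements} are
\[
g=(1-q)\,q^{\hN},\qquad g_z=U(z)\,g\,U(z)^*,\qquad
U(z)=e^{zb^*-\bar zb},\quad z\in\bC .
\]
Take independent variables $x_k\in\{0,1\}$, $k\in\mathbb Z$, with $\bE\,x_k=p$,
and let $x(s)=x_k$ for $s\in[(k-1)\tau,k\tau)$. We define
\begin{equation}\label{Z}
Z(t):=-i\lambda\int_{-\infty}^te^{-\mu(t-s)}x(s)\,ds,\qquad
\rho_\infty(t):=\bE\,g_{Z(t)} .
\end{equation}
Note that $|Z(t)|\leq2|\lambda|/\gamma$. As an average of density matrices,
$\rho_\infty(t)$ is a density matrix. It is $\tau$-periodic in $t$, because the
law of $(x_k)$ is shift invariant.

\begin{theorem}\label{main}
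Let $\sigma_->\sigma_+\geq0$ and $0\leq p\leq1$. For every density matrix $\rho$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\|\Lambda_t(\rho)-\rho_\infty(t)\|_1=0 .
\end{equation}
In particular, the sequence $\Lambda_{n\tau}(\rho)$ converges in trace norm to
the state $\rho_\infty(0)$, which does not depend on $\rho$. On the Weyl
operators $W(\zeta)=e^{i(\bar\zeta b+\zeta b^*)/\sqrt2}$, $\zeta\in\bC$, this
state takes the values
\begin{equation}\label{product}
\Tr\bigl(\rho_\infty(0)W(\zeta)\bigr)
=e^{-\frac{|\zeta|^2}4\frac{\sigma_-+\sigma_+}{\sigma_--\sigma_+}}
\prod_{k=0}^\infty
\Bigl\{p\,e^{(a_k\bar\zeta-\bar a_k\zeta)/\sqrt2}+1-p\Bigr\},
\end{equation}
where $a_k=\frac\lambda\mu(1-e^{-\mu\tau})e^{-k\mu\tau}$.
\end{theorem}

This is the main theorem of \cite{NVZ} (Theorem 1.6 there), without the
assumption that $\rho$ is gauge invariant. The limit in \cite{NVZ} is written as
$t\to\infty$, but it is computed along $t=n\tau$. The next statement shows that
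the restriction to a sequence cannot be dropped, so that (\ref{conv}) is the
correct form of the theorem in continuous time.

\begin{corollary}\label{cycle}
If $\lambda p(1-p)=0$, then $\rho_\infty(t)$ is the quasi-free state
$g_{-ip\lambda/\mu}$ for all $t$. Otherwise $\rho_\infty(0)$ is not quasi-free,
and $\rho_\infty(t)$ is not constant in $t$.
\end{corollary}

The model belongs to the theory of repeated interactions, see \cite{BJM}. The
proof in \cite{NVZ} (see also the thesis \cite{Ve}) works in the Heisenberg
picture. It shifts and dualises the generator, solves a system of differential
equations for the evolved Weyl operators, and estimates an infinite product. It
then uses the Araki--Segal theorem to identify the limit as a state, and a
theorem on trace ideals to pass from weak to trace-norm convergence. One can
shorten that argument by quoting the Weyl-operator formula for Gaussian channels
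together with a quantum L\'evy continuity theorem, as in \cite[Section 6]{CE}.
One could also remove the force by a displacement and quote the relaxation of
the undriven cavity, which \cite{Wi} derives from a beam-splitter dilation. In
both cases part of the work moves into the quoted results. The proof below needs
none of them. It consists of two short consequences of the relation $bg=q\,gb$,
and the fact that two orbits of a damped classical oscillator approach each
other.

\begin{remark}\label{credit}
The separate ingredients have precedents. The beam is interpreted as a Bernoulli
process in \cite[Remark 1.1]{NVZ}, and finite sums analogous to (\ref{Z}) appear
in \cite[Lemma 4.4]{NVZ}. That displaced thermal states solve the master
equation of a forced, damped oscillator (our Lemma \ref{transport}) is well known
in quantum optics, see \cite{Ko,Ta}. Lemma \ref{total} is a special case of
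Werner's operator version of Wiener's approximation theorem \cite{We}. We prove
both lemmas directly. Convergence of channels is tested on coherent states in
\cite{MLW}, and starting a random recursion in the infinite past is a standard
device \cite{DF}. For a different collision model, Nosal and Teretenkov
\cite{NT} represent the steady state as a Gibbs state with random temperature,
and prove convergence of characteristic functions. Our contribution is to
combine these ideas into a proof of Theorem \ref{main} that stays in the trace
class throughout.
\end{remark}

\subsection{Mean Photon Number}

The same two lemmas determine $N(t):=\Tr(\hN\Lambda_t(\rho))$. Here we also admit
the ideal cavity $\sigma_\pm=0$, for which we set $q=\bar n=\gamma=0$ and
$\mu=i\epsilon$.

\begin{theorem}\label{photons}
Let $\sigma_->\sigma_+\geq0$ or $\sigma_\pm=0$. Suppose that $\rho$ is gauge
invariant, i.e.\ commutes with all $e^{i\alpha\hN}$, and that $N(0)<\infty$. Then
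for $t=n\tau+\nu$, $0\leq\nu<\tau$,
\begin{align}\label{N}
N(t)={}&e^{-\gamma t}N(0)+\bar n(1-e^{-\gamma t})+p^2|a(t)|^2\\
&+p(1-p)\Bigl(|a(\nu)|^2+|a(\tau)|^2\sum_{k=0}^{n-1}e^{-\gamma(\nu+k\tau)}\Bigr).
\nonumber
\end{align}
\end{theorem}

Since
$|a(s)|^2=\lambda^2|\mu|^{-2}(1-2e^{-\gamma s/2}\cos\epsilon s+e^{-\gamma s})$,
the case $\nu=0$ gives the formulae of \cite[Theorems 1.2 and 1.8]{NVZ} at the
times $t=n\tau$, for which they are derived there.

Section \ref{S2} contains the proof of Theorem \ref{main}. Corollary \ref{cycle}
and Theorem \ref{photons} are deduced in Section \ref{S3}, and Section \ref{S4}
comments on correlated beams. The Appendix recalls the routine facts about
domains.

\section{Irreversible Dynamics: Displaced Gibbs States}\label{S2}

Acting on $|m\rangle$, one sees that $bg=q\,gb$. We conjugate this relation by
$U(z)$, using $U(z)bU(z)^*=b-z$, and then take adjoints:
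\begin{equation}\label{key}
b\,g_z-q\,g_zb=(1-q)\,z\,g_z,\qquad g_zb^*-q\,b^*g_z=(1-q)\,\bar z\,g_z .
\end{equation}
Since $U(w)U(z)$ equals $U(z+w)$ up to a phase, we have
$g_{z+w}=U(w)g_zU(w)^*$. Hence the derivative of $g_z$ in the direction $w\in\bC$
is
\begin{equation}\label{delta}
\delta_wg_z:=\frac d{ds}\,g_{z+sw}\Big|_{s=0}=[\,wb^*-\bar wb,\,g_z\,].
\end{equation}
All operators in these formulae have rapidly decreasing matrices, so they may be
multiplied by $b,b^*$ and differentiated freely (Appendix~A.2).

\begin{lemma}\label{transport}
Let $x\in\{0,1\}$, and let $z(s)$ solve $\dot z=-\mu z-i\lambda x$. Then
\[
e^{sL}(g_{z(0)}\otimes P_x)=g_{z(s)}\otimes P_x,\qquad s\geq0 .
\]
\end{lemma}

\begin{proof}
We have
\[
L(g_z\otimes P_x)=
\bigl(-i\epsilon[b^*b,g_z]-i\lambda x[b^*+b,g_z]+\cD(g_z)\bigr)\otimes P_x ,
\]
and each of the three terms is a derivative (\ref{delta}). Since $g_z$ commutes
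with $(b^*-\bar z)(b-z)$, the first is
$-i\epsilon[zb^*+\bar zb,g_z]=\delta_{-i\epsilon z}g_z$. The second is
$\delta_{-i\lambda x}g_z$. For the third, we regroup (\ref{D}) using
$\sigma_+=q\sigma_-$, and insert (\ref{key}):
\begin{align*}
\cD(g_z)&=\frac{\sigma_-}2\Bigl([\,b\,g_z-q\,g_zb,\;b^*]
+[\,b,\;g_zb^*-q\,b^*g_z]\Bigr)\\
&=\frac\gamma2\bigl(z[g_z,b^*]+\bar z[b,g_z]\bigr)=\delta_{-\gamma z/2}\,g_z .
\end{align*}
The sum is $\delta_{-\mu z-i\lambda x}g_z$. Thus $u(s)=g_{z(s)}\otimes P_x$
solves $\dot u=Lu$. Consequently $e^{(s-r)L}u(r)$ is constant for $r\in[0,s]$,
which is the claim.
\end{proof}

\begin{lemma}\label{total}
The linear span of $\{g_z\}_{z\in\bC}$ is dense in $\mathfrak{C}_1(\cH)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it suffices to show that a bounded operator $A$ with
$\Tr(Ag_z)=0$ for all $z$ is zero. By (\ref{delta}) and (\ref{key}),
\[
\partial_zg_z=[b^*,g_z]=(1-q)(b^*-\bar z)g_z,\qquad
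\partial_{\bar z}g_z=[g_z,b]=(1-q)g_z(b-z).
\]
Hence $h_z=e^{(1-q)|z|^2}g_z$ satisfies $\partial_zh_z=(1-q)b^*h_z$ and
$\partial_{\bar z}h_z=(1-q)h_zb$. Differentiating $\Tr(Ah_z)=0$ at $z=0$, we find
that all the functions
\[
f_{jk}(s):=\Tr\bigl(A\,b^{*j}s^{\hN}b^k\bigr),\qquad j,k\geq0,
\]
vanish at $s=q$. They are power series with polynomially bounded coefficients,
so they are analytic for $|s|<1$. Moreover $f_{jk}'=f_{j+1,k+1}$, because
$\frac d{ds}s^{\hN}=b^*s^{\hN}b$. So all derivatives of $f_{jk}$ vanish at $q$,
and $f_{jk}\equiv0$. Since $f_{jk}(0)=\sqrt{j!\,k!}\,\langle k|A|j\rangle$, we get
$A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $z\in\bC$, and let $z(t)$ be the continuous solution of
\begin{equation}\label{ode}
\dot z(t)=-\mu z(t)-i\lambda x(t),\qquad z(0)=z .
\end{equation}
By Lemma \ref{transport}, $\cL_s(g_z)=\bE\,g_{z(s)}$ for $0\leq s\leq\tau$. Since
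the $x_k$ are independent, iteration gives
\begin{equation}\label{mix}
\Lambda_t(g_z)=\bE\,g_{z(t)},\qquad t\geq0 .
\end{equation}
The function $Z(t)$ solves the same differential equation, so
$w(t):=z(t)-Z(t)=e^{-\mu t}(z-Z(0))$. This tends to zero uniformly in $(x_k)$. By
unitary invariance of the trace norm and continuity of $w\mapsto g_w$,
\[
\|\Lambda_t(g_z)-\rho_\infty(t)\|_1\leq\bE\,\|g_{z(t)}-g_{Z(t)}\|_1
=\bE\,\|g_{w(t)}-g\|_1\longrightarrow0 .
\]
Thus the linear maps $\rho\mapsto\Lambda_t(\rho)-(\Tr\rho)\,\rho_\infty(t)$, which
have norm at most $2$, tend to zero on every $g_z$. By Lemma \ref{total} they
tend to zero on all of $\mathfrak{C}_1(\cH)$. This proves (\ref{conv}).

It remains to evaluate the limit on $W(\zeta)$. Normal ordering gives
\[
\langle m|W(\zeta)|m\rangle
=e^{-|\zeta|^2/4}\sum_{k}\binom mk\frac{(-|\zeta|^2/2)^k}{k!},
\]
and $(1-q)\sum_mq^m\binom mk=\bar n^k$. Summing the absolutely convergent double
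series and using $U(z)^*bU(z)=b+z$, we obtain the familiar formula
\begin{equation}\label{gW}
\Tr\bigl(g_zW(\zeta)\bigr)
=e^{-(2\bar n+1)|\zeta|^2/4}\;e^{i(\bar\zeta z+\zeta\bar z)/\sqrt2}.
\end{equation}
Here $2\bar n+1=(\sigma_-+\sigma_+)/(\sigma_--\sigma_+)$. By (\ref{Z}),
$Z(0)=-i\sum_{k\geq0}a_kx_{-k}$. We put $z=Z(0)$ in (\ref{gW}) and take the
expectation. By independence and bounded convergence, the result is
(\ref{product}).
\end{proof}

\section{Photon Number: The Open and the Ideal Cavity}\label{S3}

\begin{proof}[Proof of Corollary \ref{cycle}]
We have $\bE Z(t)=-ip\lambda/\mu$. If $\lambda p(1-p)=0$, then $Z(t)$ equals its
mean almost surely, and the first claim follows from (\ref{gW}).

Let $\lambda p(1-p)\neq0$. For $0\leq\nu<\tau$ one has
$Z(\nu)=e^{-\mu\nu}Z(0)-ia(\nu)x_1$, with independent summands. Therefore
\[
v(\nu):=\bE\,|Z(\nu)-\bE Z(\nu)|^2
=p(1-p)\Bigl(|a(\nu)|^2+e^{-\gamma\nu}\frac{|a(\tau)|^2}{1-e^{-\gamma\tau}}\Bigr).
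\]
Thus $v(0)>0$ and $v'(0+)=-\gamma v(0)<0$. Since $\Tr(\hN g_z)=\bar n+|z|^2$, the
number
\[
\Tr\bigl(\hN\rho_\infty(\nu)\bigr)=\bar n+p^2\lambda^2/|\mu|^2+v(\nu)
\]
depends on $\nu$, and so does $\rho_\infty(\nu)$. If $\rho_\infty(0)$ were
quasi-free, then by (\ref{gW}) the characteristic function of $Z(0)$ would be the
exponential of a polynomial of degree at most two. Then $Z(0)$ would be Gaussian
and bounded, hence constant, contrary to $v(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{photons}]
The two lemmas and the formulae (\ref{mix}), (\ref{gW}) use only that
$\sigma_+=q\sigma_-$ with $0\leq q<1$. So they hold for the ideal cavity too. The
solution of (\ref{ode}) is $z(t)=e^{-\mu t}z+Y$, where
\[
Y=-ia(\nu)x_{n+1}-ia(\tau)\sum_{k=0}^{n-1}e^{-\mu(\nu+k\tau)}x_{n-k},
\qquad \bE Y=-ip\,a(t).
\]
Put $\zeta_t=e^{-\bar\mu t}\zeta$. By (\ref{mix}) and (\ref{gW}), the identity
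\[
\Tr\bigl(\Lambda_t(\rho)W(\zeta)\bigr)=\Tr\bigl(\rho\,W(\zeta_t)\bigr)\,
e^{-(2\bar n+1)(1-e^{-\gamma t})|\zeta|^2/4}\;\bE\,e^{i\sqrt2\Re(\bar\zeta Y)}
\]
holds for $\rho=g_z$. By Lemma \ref{total} it holds for all $\rho$.

Replace $\zeta$ by $s\zeta$, $s\in\mathbb R$. The identity then says that the
field $\Phi(\zeta)=(\bar\zeta b+\zeta b^*)/\sqrt2$ is distributed in the state
$\Lambda_t(\rho)$ as a sum of three independent variables. The first has the law
of $\Phi(\zeta_t)$ in the state $\rho$, and is centred by gauge invariance. The
second is a centred Gaussian of variance
$(2\bar n+1)(1-e^{-\gamma t})|\zeta|^2/2$, and the third is
$\sqrt2\Re(\bar\zeta Y)$. We add the second moments for $\zeta=1$ and $\zeta=i$.
Since $\Phi(\zeta)^2+\Phi(i\zeta)^2=|\zeta|^2(2\hN+1)$ as quadratic forms,
\[
2N(t)+1=e^{-\gamma t}(2N(0)+1)+(2\bar n+1)(1-e^{-\gamma t})+2\,\bE|Y|^2 .
\]
Finally, $\bE|Y|^2$ is $|\bE Y|^2$ plus the sum of the variances of the
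independent terms of $Y$. This gives (\ref{N}).
\end{proof}

\section{Concluding Remarks}\label{S4}

Formula (\ref{Z}) separates the roles of the two reservoirs. The environment
fixes the temperature of $g$, and the beam moves its centre in phase space. The
limiting state fails to be quasi-free exactly when this bounded displacement is
random.

Independence of the atoms is not essential for convergence. Suppose that the
beam is in a diagonal state given by any stationary sequence $(x_k)$ of zeros and
ones, for instance a Markov chain as proposed in \cite[Section 5]{NVZ}, and that
$\Lambda_t$ is defined by tracing out the whole beam. Applying Lemma
\ref{transport} to each configuration of the beam gives (\ref{mix}) again, and
the proof of (\ref{conv}) is unchanged. The product in (\ref{product}) is then
replaced by $\bE\,e^{i\sqrt2\Re(\bar\zeta Z(0))}$.

\section*{Appendix: The Unbounded Generator}

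\noindent\textbf{A.1 The Semigroup.}
Existence of the dynamics is part of the setting of \cite{NVZ}. It is provided by
the construction of Davies \cite{Da}, see also \cite{SHW}, which we recall. Let
$G$ generate a strongly continuous contraction semigroup on a Hilbert space, and
let $V_\pm$ be operators on $\dom G$ with
$2\Re\langle u,Gu\rangle+\sum_\pm\|V_\pm u\|^2=0$. Then there is a strongly
continuous semigroup of completely positive contractions of the trace class
whose generator acts by
\[
|u\rangle\langle v|\mapsto|Gu\rangle\langle v|+|u\rangle\langle Gv|
+\sum_\pm|V_\pm u\rangle\langle V_\pm v|,\qquad u,v\in\dom G .
\]
In our case $V_-=\sqrt{\sigma_-}\,b$, $V_+=\sqrt{\sigma_+}\,b^*$, and
$G=-iH-\frac12(\sigma_-b^*b+\sigma_+bb^*)$ on $\dom\hN\otimes\bC^2$. This $G$ is a
diagonal dissipative operator plus a skew-symmetric term of relative bound zero,
so it generates a contraction semigroup. We need not assume uniqueness or
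conservation of the trace. On the operators $\rho\otimes P_x$, both follow from
Lemmas \ref{transport} and \ref{total}.

\smallskip
\noindent\textbf{A.2 Rapidly Decreasing Matrices.}
Let $\mathfrak S$ be the Fr\'echet space of operators $\rho$ on $\cH$ for which
all the norms $\sum_{j,k}(1+j+k)^r|\langle j|\rho|k\rangle|$, $r\geq0$, are finite.
It embeds continuously in $\mathfrak{C}_1(\cH)$, finite matrices are dense in it,
and left and right multiplications by $b,b^*$ are continuous on it. The generator
of $e^{sL}$ is closed. Hence its domain contains $\rho\otimes P_x$ for all
$\rho\in\mathfrak S$, and it acts there by the expression $L$.

In the Schr\"odinger representation, $\mathfrak S$ is the space of operators with
kernels $K$ in the Schwartz space $\mathcal S(\mathbb R^2)$, by the description of
that space through Hermite coefficients \cite[Appendix to V.3]{RS}. For
$z=(\alpha+i\beta)/\sqrt2$, conjugation by $U(z)$ sends $K(y,y')$ to
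$e^{i\beta(y-y')}K(y-\alpha,y'-\alpha)$, which is a smooth
$\mathcal S(\mathbb R^2)$-valued function of $(\alpha,\beta)$. Since
$g\in\mathfrak S$, the map $z\mapsto g_z$ is smooth with values in $\mathfrak S$.
This justifies the computations of Section \ref{S2}.

\end{document}
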